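\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\n}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Ao}{\lvert\mathring{A}\rvert^{2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Minkowski inequality in de Sitter space]{A short proof of the Minkowski inequality in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Scheuer's Minkowski inequality for mean-convex hypersurfaces of de Sitter space, including the case of equality. We keep Scheuer's flow and simplify its analysis. In a parametrization that fixes the area element, one scalar equation gives both the monotonicity formula and control of the mean curvature. Regularity then follows from the linear estimates of De Giorgi--Nash and Schauder. The proof needs no Simons identity, no fully nonlinear regularity theory, no duality with hyperbolic space and no previously known Alexandrov--Fenchel inequality.
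\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The main results}
Let $n\geq 2$ and equip $\bbR^{n+2}$ with the Minkowski product $\ip{y}{w}=-y^{0}w^{0}+\sum_{\alpha\geq1}y^{\alpha}w^{\alpha}$. De Sitter space and its upper branch are
\[
\bbS^{n+1}_{1}=\{y\colon\ip{y}{y}=1\},\qquad \bar\bbS^{n+1}_{1}=\bbS^{n+1}_{1}\cap\{y^{0}>0\}.
\]
All hypersurfaces are smooth and without boundary. For a compact, connected, spacelike hypersurface $\Sigma$ we denote by $x$ its position vector, by $\nu$ its future directed unit normal and by $H_{1}=\frac1n\tr d\nu$ its normalized mean curvature. It is \emph{mean-convex} if $H_{1}>0$. We write $\abs{\Sigma}$ for its area and $\vol(\hat\Sigma)$ for the signed volume between $\{y^{0}=0\}$ and $\Sigma$, and we put
\[
W_{2}(\Sigma)=\int_{\Sigma}H_{1}-\vol(\hat\Sigma).
\]
The slice $S_{r}=\{y^{0}=\sinh r\}$ has $H_{1}=\tanh r$ and
\[
\abs{S_{r}}=\abs{\bbS^{n}}\cosh^{n}r,\qquad W_{2}(S_{r})=(n-1)\abs{\bbS^{n}}\int_{0}^{r}\cosh^{n-2}s\,\sinh^{2}s\,ds.
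\]
Thus $\varphi(\abs{S_{r}})=W_{2}(S_{r})$, $r>0$, defines a strictly increasing function $\varphi$ on $(\abs{\bbS^{n}},\infty)$. Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Scheuer \cite{Sch}]\label{main}
Every compact, connected, spacelike and mean-convex hypersurface $\Sigma\subset\bar\bbS^{n+1}_{1}$ satisfies $\abs{\Sigma}>\abs{\bbS^{n}}$ and
\[
\int_{\Sigma}H_{1}\leq\vol(\hat\Sigma)+\varphi(\abs{\Sigma}).
\]
Equality holds if and only if $\Sigma$ is totally umbilic.
\end{thm}

Along the way we reprove the convergence of the flow introduced in \cite{Sch}.

\begin{thm}[Scheuer \cite{Sch}]\label{flow-main}
For $\Sigma$ as above there is a unique smooth family of compact, spacelike, mean-convex hypersurfaces $\Sigma_{t}\subset\bar\bbS^{n+1}_{1}$, $0\leq t<\infty$, with $\Sigma_{0}=\Sigma$ and normal velocity
\begin{equation}\label{speed}
\Big(\nu^{0}-\frac{x^{0}}{H_{1}}\Big)\nu.
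\end{equation}
As graphs over $\bbS^{n}$, the $\Sigma_{t}$ converge smoothly to a slice $S_{r}$ with $r>0$ and $\abs{S_{r}}=\abs{\Sigma}$.
\end{thm}

\subsection*{Background}

\subsubsection*{Minkowski inequality}
In Euclidean space, round spheres minimize the total mean curvature among convex surfaces of given area \cite{Min}. Guan and Li \cite{GL09} extended this to starshaped mean-convex hypersurfaces by means of the flows of Gerhardt \cite{Ger90} and Urbas \cite{Urb}. For surfaces in $\bbR^{3}$, recent preprints remove the starshapedness, see for instance \cite{LL,LW}. In de Sitter space, further inequalities between quermassintegrals are known for strictly convex hypersurfaces \cite{HL} and for $2$-convex ones \cite{Ma}. Under mean-convexity alone, the only proof of Theorem~\ref{main} known to us is that of \cite{Sch}.

\subsubsection*{Locally constrained curvature flows}
Flows that preserve an integral quantity through a local term in the speed go back to Guan and Li \cite{GL15}, and a hyperbolic relative of \eqref{speed} is due to Brendle, Guan and Li \cite{BGL}. The flow \eqref{speed}, the monotonicity of $W_{2}$ along it and the bounds in Lemma~\ref{bounds} are Scheuer's. We prove all that we use of them. Our argument departs from \cite{Sch} in three places.

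\begin{enumerate}[(i)]
\item \emph{Evolution equations.} We add a tangential velocity that keeps the area element fixed, as happens for the rescaled Euclidean inverse mean curvature flow. The equation for $H_{1}$ then takes a few lines to derive, and its integral is the monotonicity formula. Higher mean curvatures and their integral identities do not appear.

\item \emph{Regularity.} In \cite{Sch} a Simons type identity gives a parabolic equation for the shape operator, the largest principal curvature is estimated, and Krylov's theory of fully nonlinear equations is applied. We replace these steps by the observation that the speed depends on second derivatives only through a divergence, so that linear estimates suffice. For the Euclidean inverse mean curvature flow, the principle that control of the mean curvature gives regularity is known from Huisken and Ilmanen \cite{HI}, whose proof passes through a curvature estimate. The divergence structure of the equation for the mean curvature is used in \cite{DH,HI}.

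\item \emph{Convergence and equality.} Both are obtained in \cite{Sch} by duality with hyperbolic space, and the equality case also uses a dual flow and the Alexandrov--Fenchel inequalities of Wang and Xia \cite{WX}. We use the strong maximum principle for the first and a Lorentz transformation for the second.
\end{enumerate}

The analytic results we quote are short time existence, the maximum principle, and the linear estimates stated in Section~\ref{Apriori}.

\subsection*{Outline}
Section~\ref{DeSitter} contains the formulae for spacelike hypersurfaces, Section~\ref{Ev} the evolution equations and Section~\ref{Apriori} the estimates. Both theorems are deduced in Section~\ref{End}.

\section{Geometry of de Sitter space}\label{DeSitter}

\subsection*{Spacelike hypersurfaces}
Let $\Sigma\subset\bbS^{n+1}_{1}$ be compact, connected and spacelike, with induced metric $g$, gradient $\n$ and Laplacian $\Delta$. Indices after a semicolon denote covariant derivatives. We regard $x$, $\nu$ and tangent vectors as elements of $\bbR^{n+2}$ and abbreviate $H=H_{1}$. The second fundamental form $A$ has components $h_{ij}=\ip{\nu_{;i}}{x_{;j}}$, and its trace-free part $\mathring A$ has components $\mathring h_{ij}=h_{ij}-Hg_{ij}$. From
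\[
x_{;ij}=h_{ij}\nu-g_{ij}x,\qquad \nu_{;i}=h^{k}_{i}x_{;k}
\]
and the Codazzi equation we get $\Delta x=n(H\nu-x)$ and $\Delta\nu=n\n H+\abs{A}^{2}\nu-nHx$. Hence the \emph{height} $z=x^{0}$ and the \emph{support function} $u=\nu^{0}>0$ satisfy
\begin{align}
\Delta z&=n(Hu-z),\label{Dz}\\
\Delta u&=n\ip{\n H}{\n z}+\Ao u+nH(Hu-z).\label{Du}
\end{align}
Expanding $e=(1,0,\dots,0)$ in the frame $x,\nu,x_{;i}$ gives
\begin{equation}\label{e}
e+zx=u\nu-\n z,\qquad\text{and so}\qquad u^{2}=1+z^{2}+\abs{\n z}^{2}.
\end{equation}
In the upper branch, \eqref{Dz} shows that $H>0$ at a minimum of $z$. So the mean curvature with respect to the past directed normal cannot be positive everywhere, and our choice of $\nu$ in the definition of mean-convexity is no restriction.

\subsection*{Graphs, volume and surface area}
In the coordinates
\[
(-\tfrac\pi2,\tfrac\pi2)\times\bbS^{n}\ni(\tau,p)\mapsto y=(\tan\tau,\,p\sec\tau)
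\]
the de Sitter metric is $\sec^{2}\tau\,(-d\tau^{2}+\sigma)$, where $\sigma$ is the round metric, and $\del_{\tau}=e+y^{0}y$. The symbols $D$ and $\dive$ refer to $\sigma$. Since $\del_{\tau}$ is timelike, the projection $\Sigma\to\bbS^{n}$ is a local diffeomorphism. It is therefore a covering, and a diffeomorphism because $n\geq2$. Thus $\Sigma=\{\tau=\eta(p)\}$ with $\abs{D\eta}<1$. With $v=(1-\abs{D\eta}^{2})^{1/2}$ we have $\nu=v^{-1}\cos\eta\,(\del_{\tau}+D\eta)$ and
\begin{equation}\label{graph}
z=\tan\eta,\qquad u=\frac{\sec\eta}{v},\qquad \vol(\hat\Sigma)=\int_{\bbS^{n}}\int_{0}^{\eta}\sec^{n+1}\tau\,d\tau.
\end{equation}
The area element is $v\sec^{n}\eta$ times that of $\sigma$. By \eqref{e}, a family of graphs has normal velocity $f\nu$ with $f=u\,\del_{t}\eta$, and the first variation formulae are
\begin{equation}\label{var}
\frac{d}{dt}\vol(\hat\Sigma_{t})=\int_{\Sigma_{t}}f,\qquad \frac{d}{dt}\abs{\Sigma_{t}}=n\int_{\Sigma_{t}}fH.
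\end{equation}
Comparing the second formula with the first variation of $\int_{\bbS^{n}}v\sec^{n}\eta$, we find
\begin{equation}\label{m}
nH=m\cos\eta+\frac{n\sin\eta}{v},\qquad\text{where}\quad m=\dive\frac{D\eta}{v}=\tr(BD^{2}\eta).
\end{equation}
Here $B=v^{-1}I+v^{-3}D\eta\otimes D\eta$ is the derivative of $D\eta/v$ with respect to $D\eta$. Its eigenvalues are $v^{-1}$ and $v^{-3}$.

\section{Evolution equations}\label{Ev}

From now on $\Sigma$ is as in Theorem~\ref{main}. By \eqref{graph} and \eqref{m}, the flow \eqref{speed} is equivalent to
\begin{equation}\label{scalar}
\del_{t}\eta=1-\frac{z}{uH}=1-\frac{nv^{2}}{n+vm\cot\eta}=:F(\eta,v,m).
\end{equation}
Call $(\eta,v,m)$ \emph{admissible} if $0<\eta<\frac\pi2$, $v>0$ and $H>0$. The last condition says that the denominator in $F$ is positive. On the admissible set the partial derivative $F_{m}$ is positive, so \eqref{scalar} is strictly parabolic. By short time existence (see \cite[Sec.~2.5]{Ger06}), smooth admissible initial data have a unique smooth admissible solution on a maximal interval $[0,T)$.

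After composing the graph parametrization with diffeomorphisms of $\bbS^{n}$, obtained from an ordinary differential equation, we may prescribe the tangential velocity. We choose it to be $-\n z$. Put
\[
\psi=\frac1H,\qquad \phi=z\psi,\qquad f=u-\phi=\frac{\psi}{n}\Delta z,
\]
where the last equality is \eqref{Dz}. By \eqref{e} the flow becomes
\begin{equation}\label{flow}
\dot x=f\nu-\n z=e+zx-\phi\nu.
\end{equation}
A dot always denotes the time derivative in this parametrization, while $\del_{t}$ is taken at fixed $p\in\bbS^{n}$.

\begin{lemma}\label{basic}
Along \eqref{flow} we have $\dot g_{ij}=-2\phi\mathring h_{ij}$, $\dot\nu=fx-\n\phi$ and
\begin{equation}\label{evH}
n\dot H=nf-\Delta\phi+\phi\Ao.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate the last expression in \eqref{flow} and use $z=\phi H$:
\[
\dot x_{;i}=z_{;i}x-\phi_{;i}\nu-\phi\mathring h^{k}_{i}x_{;k}.
\]
This gives $\dot g_{ij}$. The formula for $\dot\nu$ follows from $\ip{\dot\nu}{\nu}=0$, $\ip{\dot\nu}{x}=-\ip{\nu}{\dot x}=f$ and $\ip{\dot\nu}{x_{;i}}=-\ip{\nu}{\dot x_{;i}}=-\phi_{;i}$. Finally $nH=g^{ij}\ip{\nu_{;i}}{x_{;j}}$, so
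\begin{align*}
n\dot H&=g^{ij}\ip{\dot\nu_{;i}}{x_{;j}}+g^{ij}\ip{\nu_{;i}}{\dot x_{;j}}-h^{ij}\dot g_{ij}\\
&=(nf-\Delta\phi)-\phi\Ao+2\phi\Ao.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{mono}
The area $\abs{\Sigma_{t}}$ is constant, and
\[
\frac{d}{dt}W_{2}(\Sigma_{t})=\frac1n\int_{\Sigma_{t}}\phi\Ao.
\]
\end{cor}

\begin{proof}
Since $\dot g$ is trace-free, the area element does not depend on $t$. Integrate \eqref{evH} and subtract the first formula in \eqref{var}.
\end{proof}

\begin{lemma}
Let $a=z/(nH^{2})$ and $\cL w=\dot w-a\Delta w$. Then
\begin{align}
\dot z&=\frac{u\psi}{n}\Delta z-\abs{\n z}^{2},\label{evz}\\
\cL u&=-a\Ao u-\psi\abs{\n z}^{2},\label{evu}\\
\cL\psi&=-a\Ao\psi+2a\ip{\n\log z}{\n\psi}.\label{evpsi}
\end{align}
\end{lemma}

\begin{proof}
The zeroth component of a tangent vector $W$ is $\ip{W}{\n z}$. So \eqref{evz} is the zeroth component of \eqref{flow}. Since $\n\phi=\psi\n z-na\n H$, the zeroth component of $\dot\nu$ is
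\[
\dot u=zf+na\ip{\n H}{\n z}-\psi\abs{\n z}^{2},
\]
while \eqref{Du} reads $a\Delta u=zf+na\ip{\n H}{\n z}+a\Ao u$. This proves \eqref{evu}. For \eqref{evpsi}, insert $\Delta\phi=z\Delta\psi+2\ip{\n z}{\n\psi}+nf$ into \eqref{evH} and multiply by $-\psi^{2}/n$.
\end{proof}

\section{A priori estimates}\label{Apriori}

\subsection*{Height, gradient and mean curvature}

\begin{lemma}\label{bounds}
On $[0,T)$ the functions $z$, $u$ and $H$ lie between two positive constants. Consequently $(\eta,v,m)$ stays in a compact subset of the admissible set.
\end{lemma}

\begin{proof}
By \eqref{evz}--\eqref{evpsi} and the maximum principle, $\min z$ does not decrease, and $\max z$, $\max u$ and $\max\psi$ do not increase. Also $u\geq1$ by \eqref{e}. It remains to bound $H$ from above. From \eqref{evpsi},
\begin{align*}
\cL\log H&=a\big(\Ao-2\ip{\n\log z}{\n\log\psi}-\abs{\n\log\psi}^{2}\big)\\
&\leq a\Ao+a\abs{\n\log z}^{2}=a\Ao+\frac{\psi^{2}}{nz}\abs{\n z}^{2}.
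\end{align*}
The bounds already found provide a constant $\lambda\geq1$ with $\lambda\geq\psi/(nz)$ on $[0,T)$. Then \eqref{evu} gives $\cL(\log H+\lambda u)\leq0$, so $H$ is bounded. The last assertion follows from \eqref{graph} and \eqref{m}.
\end{proof}

\subsection*{Higher derivatives}
We recall two linear estimates, transferred to $\bbS^{n}$ by finitely many charts. All data are smooth, and $P$ is a field of symmetric endomorphisms of $T\bbS^{n}$ with eigenvalues in $[\Lambda^{-1},\Lambda]$.

\smallskip
\noindent\emph{De Giorgi--Nash} \cite[Ch.~III, Thm.~10.1]{LSU}. If $\del_{t}w=\dive(PDw+Y)$ on $Q=[t-\delta,t]\times\bbS^{n}$, where $P$ and the vector field $Y$ may depend on time, then
\begin{equation}\label{DGN}
\|w(t,\cdot)\|_{C^{\alpha}}\leq C\big(\sup\nolimits_{Q}\abs{w}+\sup\nolimits_{Q}\abs{Y}\big),
\end{equation}
with $\alpha\in(0,1)$ and $C$ depending only on $n,\Lambda,\delta$. In particular this applies to time independent solutions of $\dive(PDw+Y)=0$.

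\smallskip
\noindent\emph{Schauder} \cite[Thm.~6.2]{GT}. If $0<\beta<1$ and $\|P\|_{C^{\beta}}\leq\Lambda$, then
\begin{equation}\label{Schauder}
\|w\|_{C^{2,\beta}}\leq C(n,\Lambda,\beta)\big(\sup\abs{w}+\|\tr(PD^{2}w)\|_{C^{\beta}}\big).
\end{equation}
We also use the parabolic version \cite[Ch.~IV, Thm.~10.1]{LSU}. If the coefficients and the right hand side of a linear, uniformly parabolic equation in non-divergence form are bounded in the parabolic H\"older class of order $k+\beta$, then away from the initial time a bounded solution is bounded in the class of order $k+2+\beta$.

\begin{lemma}\label{reg}
Each derivative of $\eta$ is bounded on $[0,T)\times\bbS^{n}$, and $T=\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bounds}, the functions $m$ and $F$ and the partial derivatives of $F$ are bounded along the solution, and the eigenvalues of $B$ and $F_{m}B$ lie in a fixed interval $[\Lambda^{-1},\Lambda]$. Fix $\delta\in(0,T)$. For $T'\in(\delta,T)$ let
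\[
K=1+\max_{[0,T']\times\bbS^{n}}\abs{D^{2}\eta}.
\]
Below $t\leq T'$, and the constants $C$ are independent of $t$ and $T'$. Since the solution is smooth on $[0,\delta]$, it suffices to check each estimate for $t\geq\delta$.

The map $\eta\mapsto m$ commutes with rotations. Hence every Killing field $Z$ of $\bbS^{n}$ satisfies
\[
\dive\big(BD(Z\eta)\big)=Zm=\dive(mZ).
\]
Finitely many Killing fields span all tangent spaces, so the time independent case of \eqref{DGN} bounds $D\eta(t,\cdot)$ in $C^{\alpha}$. Therefore $\|B(t,\cdot)\|_{C^{\alpha}}\leq C$.

Next we differentiate $m=\dive(D\eta/v)$ in time and use \eqref{scalar}:
\[
\del_{t}m=\dive(BD\del_{t}\eta)=\dive(F_{m}BDm+Y),\qquad Y=B(F_{\eta}D\eta+F_{v}Dv).
\]
Here $\abs{Y}\leq CK$, so \eqref{DGN} gives $\|m(t,\cdot)\|_{C^{\alpha}}\leq CK$. As $m$ is bounded, any two points $p,q\in\bbS^{n}$ at distance $d$ satisfy
\[
\abs{m(t,p)-m(t,q)}\leq C\min\{1,Kd^{\alpha}\}\leq CK^{1/2}d^{\alpha/2}.
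\]
Now \eqref{Schauder}, applied to $\tr(BD^{2}\eta)=m$ with $\beta=\alpha/2$, yields
\[
\|\eta(t,\cdot)\|_{C^{2,\beta}}\leq CK^{1/2}.
\]
Taking the maximum over $t\leq T'$ we obtain $K\leq1+CK^{1/2}$, and thus $K\leq C$. So $\eta(t,\cdot)$ is bounded in $C^{2,\beta}$, uniformly on $[0,T)$.

Since $\del_{t}\eta=F$ is bounded, interpolation between $C^{0}$ and $C^{2,\beta}$ gives
\[
\|\eta(t,\cdot)-\eta(s,\cdot)\|_{C^{2}}\leq C\abs{t-s}^{\beta/(2+\beta)}.
\]
The functions $Z\eta$ solve the linearization of \eqref{scalar}. Its coefficients are smooth functions of $(\eta,D\eta,D^{2}\eta)$, so they are uniformly H\"older continuous in space and time. Repeated use of the parabolic Schauder estimate, together with \eqref{scalar}, bounds all derivatives of $\eta$.

If $T$ were finite, $\eta(t,\cdot)$ would converge smoothly as $t\to T$. The limit would be admissible by Lemma~\ref{bounds}, and the solution would extend beyond $T$.
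\end{proof}

\section{Completion of the proof}\label{End}

\begin{proof}[Proof of Theorem~\ref{flow-main}]
Only the convergence is left. Let $t_{k}\to\infty$. By Lemmas~\ref{bounds} and~\ref{reg}, a subsequence of $\eta(t_{k}+\cdot,\cdot)$ converges smoothly on $[0,1]\times\bbS^{n}$ to an admissible solution of \eqref{scalar}. Since $\max_{\Sigma_{t}}z$ is monotone in $t$, the maximal height of this limit is independent of time. By the strong maximum principle for \eqref{evz}, its height is constant. So the limit is a slice $S_{r}$ with $r>0$, and $\abs{S_{r}}=\abs{\Sigma}$ by Corollary~\ref{mono}. This determines $r$ independently of the sequence, and hence $\Sigma_{t}\to S_{r}$ smoothly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{flow-main}, $\abs{\Sigma}>\abs{\bbS^{n}}$ and $W_{2}(\Sigma_{t})\to\varphi(\abs{\Sigma})$. Corollary~\ref{mono} therefore gives
\[
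\varphi(\abs{\Sigma})-W_{2}(\Sigma)=\frac1n\int_{0}^{\infty}\int_{\Sigma_{t}}\frac{z}{H}\Ao\,dt\geq0.
\]
If equality holds, then $\mathring A$ vanishes at all times, in particular on $\Sigma$.

Conversely, let $\Sigma$ be totally umbilic. By the Codazzi equation $H$ is constant. Hence $b=\nu-Hx$ is a constant vector, with
\[
\ip{b}{b}=H^{2}-1,\qquad\ip{x}{b}=-H.
\]
At a maximum of $z$, \eqref{Dz} and \eqref{e} give $Hu\leq z<u$. So $H=\tanh r$ for some $r>0$, and $b^{0}=u-Hz>0$. Thus $b\cosh r$ is a future directed unit timelike vector. Choose a smooth path of Lorentz transformations $L_{s}$, $0\leq s\leq1$, with $L_{0}=I$ and $L_{1}(b\cosh r)=e$. The graph $L_{1}\Sigma$ has constant height $-\ip{x}{b}\cosh r=\sinh r$, so it is $S_{r}$.

All the hypersurfaces $L_{s}\Sigma$ have the same area and the same constant mean curvature $H>0$. They may leave the upper branch, but \eqref{var} holds for the signed volume in all of $\bbS^{n+1}_{1}$ and gives
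\[
nH\,\frac{d}{ds}\vol\big(\widehat{L_{s}\Sigma}\big)=\frac{d}{ds}\abs{L_{s}\Sigma}=0.
\]
So $\Sigma$ and $S_{r}$ have the same area, total mean curvature and enclosed volume, and $W_{2}(\Sigma)=W_{2}(S_{r})=\varphi(\abs{\Sigma})$.
\end{proof}

\end{document}
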